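\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bfJ}{\mathbf{J}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakJ}{\mathfrak{J}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Kal}{\mathrm{Kal}}
\newcommand{\ram}{\mathrm{ram}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\LJLC}{LJLC}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
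\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Jacquet--Langlands correspondence by induction]
{An inductive proof of the explicit Jacquet--Langlands correspondence for regular supercuspidal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tokimoto's theorem that, in odd residue characteristic, the transfer of regular supercuspidal representations from \(\GL_n(F)\) to its inner forms defined by Kaletha's \(L\)-packets is the Jacquet--Langlands correspondence.
No further condition is imposed on the field or on the representation.
The proof uses neither the explicit correspondence of Bushnell--Henniart nor Tam's \(\zeta\)-data.
A descent formula and induction on \(n\) compare the two characters on a division algebra \(D\) outside \(F^{\times}U_D^1\), and an inner product estimate shows that this is enough.
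\end{abstract}

\maketitle

\section*{Introduction}
Let \(F\) be a non-archimedean local field of residue characteristic \(p\) and let \(A\) be a central simple \(F\)-algebra of degree \(n\).
A regular supercuspidal representation of \(\GL_n(F)\) can be carried to \(A^{\times}\) in two ways.
The classical correspondence \(\LJLC^{\cl}\) of Deligne--Kazhdan--Vign\'eras \cite{DKV} and Badulescu \cite{Bad} is defined by a character relation.
The correspondence \(\LJLC^{\Kal}\) matches the representations to which Kaletha \cite{Kal19} assigns the same \(L\)-parameter.
The purpose of this paper is to give a simpler proof of the following theorem of Tokimoto \cite{Tok}.

\begin{thm}[Theorem \ref{thm:main}] \label{thm:intro}
If \(p\) is odd, then \(\LJLC^{\cl}\) and \(\LJLC^{\Kal}\) agree on all regular supercuspidal representations of \(\GL_n(F)\).
\end{thm}

As far as we know, the proof in \cite{Tok} is the only earlier one in this generality.
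It starts from Bushnell--Henniart's determination of \(\LJLC^{\cl}\) in terms of a rectifying character \cite{BH} and from Tam's factorization of that character \cite{Tam}.
The factors are matched with Kaletha's signs root by root, with the help of \cite{OT}, and the representations of \cite{BH} are identified with those of Yu \cite{Yu}.
The theorem also follows from Fintzen--Kaletha--Spice \cite{FKS} if \(F\) has characteristic zero and \(p\) is large, and from Chan--Oi \cite{CO1} if \(p>n\) and the torus has enough very regular elements.
The recent method of Cotner--Feng \cite{CF} compares \(L\)-parameters for general groups, but in general only on a subgroup of the Weil group.

We use none of these comparison results.
Apart from standard structure theory, our inputs are the existence of \(\LJLC^{\cl}\), the basic properties of Yu's construction, the Deligne--Lusztig character formula for finite general linear groups, and the trace of the finite Weil representation at an element without fixed vectors.

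The argument goes as follows.
Kaletha attaches a representation \(\Pi_A\) of \(A^{\times}\) to a suitable character \(\xi\) of a tame extension \(E/F\) of degree \(n\).
Let \(R_A\) be its character, multiplied by an explicit sign.
For an elliptic regular element with topological Jordan decomposition \(su\), we show that
\begin{equation} \label{eq:intro}
R_A(su)=\sum_{t} \xi(t)\, R_{A^{F[t]}}(u_t).
\end{equation}
Here \(t\) runs over the conjugates of \(s\) in \(E\), the algebra \(A^{F[t]}\) is the centralizer of \(t\), and \((t,u_t)\) is conjugate to \((s,u)\).
If \(s\) is not central, the right-hand side is independent of \(A\) by induction on \(n\).
Thus, for a division algebra \(D\), the character of \(\Pi_D\) and that of the classical transfer of \(\Pi_A\) agree up to a constant sign outside the normal subgroup \(F^{\times}U_D^1\).
This subgroup carries at most \(1/n\) of the squared norm of the character of \(\Pi_D\).
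For \(n\geq 3\), this forces the sign to be \(+1\) and the representations to be isomorphic.
Signs therefore have to be compared between two algebras only when \(n=2\).

Both halves of the argument have precedents.
The formula \eqref{eq:intro} is modeled on \cite[Theorem 4.2]{DL}.
Formulas of this kind for particular \(s\) are central to \cite{BH} (see also \cite[Theorem 4.1]{Dot}), and one for unramified tori is proved in \cite{CO2}.
Much finer character formulas hold under additional hypotheses \cite{AS,DS,FKS}.
The inner product argument in Proposition \ref{prop:rigid} is that of Chan--Oi \cite[\S 3]{CO2}, which was inspired by Henniart \cite{Hen}.
They apply it to very regular elements, and so need a large supply of them.
An induction through twisted Levi subgroups, based on congruences, appears in \cite{CF}.
What we add is the observation that induction on \(n\) replaces the very regular set by the whole complement of \(F^{\times}U_D^1\), for which the required estimate always holds.

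Sections \ref{sec:notation} and \ref{sec:review} fix the notation and review the definitions that enter the theorem, which is restated in Section \ref{sec:main}.
In Section \ref{sec:prelim1} we prove \eqref{eq:intro}.
Section \ref{sec:prelim2} contains the estimate and the sign for \(n=2\).
The induction is carried out in Section \ref{sec:proof}.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Notation and conventions} \label{sec:notation}

\begin{description}
\item[Local field]
The field \(F\) has arbitrary characteristic.
Its residue field has \(q\) elements and \emph{odd} characteristic \(p\).
For a finite-dimensional division algebra \(L\) over \(F\), commutative or not, the symbols \(\calO_L, \frakp_L, k_L\) and \(U_L^1=1+\frakp_L\) have their usual meaning.
We fix a uniformizer \(\varpi\) of \(F\) and measure all depths by the valuation \(v\) with \(v(\varpi)=1\).
Rescaling \(v\) changes none of the groups, representations or signs below, so we may keep \(v\) when we enlarge the base field.
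The quadratic character of a cyclic group \(Z\) of even order is written \(\sgn_Z\).

\item[Central simple algebras]
Let \(A\) be a central simple \(F\)-algebra of degree \(n\).
It consists of the square matrices of some size \(m(A)\) over a division algebra.
An element \(\gamma\in A^{\times}\) is \emph{elliptic regular} if \(F[\gamma]\) is a separable field extension of degree \(n\).
Such elements of two algebras of degree \(n\) \emph{correspond} if they have the same minimal polynomial.
Each of them has a corresponding element in every algebra of degree \(n\).

Suppose that \(\pi=\cInd_{\bfJ}^{A^{\times}}\Lambda\) is irreducible, where \(\bfJ\supset F^{\times}\) is open and compact modulo \(F^{\times}\).
Extend \(\tr\Lambda\) by zero.
At an elliptic regular element, the character of \(\pi\) is given by the Frobenius formula
\begin{equation} \label{eq:Frob}
\Theta_{\pi}(\gamma)=\sum_{g\in A^{\times}/\bfJ}\tr\Lambda(g^{-1}\gamma g).
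\end{equation}
The sum is finite, locally uniformly in \(\gamma\), because the centralizer of \(\gamma\) is compact modulo \(F^{\times}\).

\item[Jordan decomposition]
By a \emph{Jordan decomposition} of \(g\in A^{\times}\) we mean an expression \(g=su=us\), where \(s^N\in\varpi^{\bbZ}\) for some \(N\) prime to \(p\), and \(u\) is topologically unipotent (that is, \(u^{p^i}\to 1\)).
It exists if and only if \(g^N\varpi^{-a}\) is topologically unipotent for some \(a\in\bbZ\) and some \(N\) prime to \(p\).
In that case \(u=(g^N\varpi^{-a})^{1/N}\) with \(1/N\in\bbZ_p\).
Hence the decomposition is unique, and \(s,u\) lie in the closed subgroup generated by \(g\) and \(\varpi\).
For existence it suffices that some such \(g^N\varpi^{-a}\) lie in a compact subgroup.

\item[Roots]
Let \(E/F\) be a tame extension of degree \(n\), with ramification index \(e\) and residue degree \(f\).
Put \(\bfS=\Res_{E/F}\mathbb{G}_{\mathrm m}\) and
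\[
C:=\{t\in E^{\times}\mid t^N\in\varpi^{\bbZ}\text{ for some \(N\) prime to \(p\)}\}.
\]
Then \(E^{\times}=C\times U_E^1\) and \(E=F[C]\), and \(C/\varpi^{\bbZ}\) is finite of order prime to \(p\).

Write \(E\otimes_F E=E\times\prod_{\alpha\in\Sigma}F_{\alpha}\) as a product of fields, the first projection being multiplication.
Each \(F_{\alpha}\) receives two embeddings \(\iota_{\alpha},\iota'_{\alpha}\) of \(E\), and we put \(\alpha(z)=\iota_{\alpha}(z)/\iota'_{\alpha}(z)\).
Thus \(\Sigma\) is the set of Galois orbits of roots of \(\bfS\).
Let \(\bar\alpha(z)\) be the image of \(\alpha(z)\) in \(k_{\alpha}:=k_{F_{\alpha}}\).
For \(t\in C\), the root of unity \(\alpha(t)\) has order prime to \(p\), so \(\bar\alpha(t)=1\) only if \(\alpha(t)=1\).

Exchanging the factors of \(E\otimes_F E\) defines \(\alpha\mapsto-\alpha\).
If \(\alpha=-\alpha\) in \(\Sigma\), then \(\alpha\) is \emph{symmetric}, and the exchange induces an involution \(\tau\) of \(F_{\alpha}\) with fixed field \(F_{\pm\alpha}\).
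A symmetric \(\alpha\) is \emph{ramified} or \emph{unramified} according as \(F_{\alpha}/F_{\pm\alpha}\) is.
In the first case \(\bar\alpha(z)=\pm1\).
In the second, \(\bar\alpha(z)\) lies in the kernel \(k_{\alpha}^1\) of the norm to \(k_{\pm\alpha}:=k_{F_{\pm\alpha}}\).

\item[Filtrations]
Fix an embedding \(E\subset A\).
As an \(E\)-bimodule, \(A=E\oplus\bigoplus_{\alpha}A_{\alpha}\), where \(A_{\alpha}\) is an \(F_{\alpha}\)-line on which conjugation by \(z\in E^{\times}\) acts as \(\alpha(z)\).
For \(F\subset L\subset E\), the centralizer of \(L\) in \(A\) is the central simple \(L\)-algebra
\[
A^L=E\oplus\bigoplus_{\alpha\in\Sigma_L}A_{\alpha},
\qquad
\Sigma_L:=\{\alpha\in\Sigma\mid\alpha(L^{\times})=1\}.
\]

Let \((A_r)_r\) be the Moy--Prasad filtration at the point \(x\) attached to \(\bfS\).
Concretely, over the Galois closure of \(E\), identify \(A\) with a matrix algebra in which \(E\) is diagonal.
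There is a unique Galois-stable filtration giving \(ae_{ij}\) the depth \(v(a)+x_i-x_j\) for some real numbers \(x_i\), and \((A_r)_r\) consists of its invariants.
It is compatible with the decomposition of \(A\), and it induces on \(A^L\) the filtration attached to \(E\subset A^L\).

The jumps of \(A_{\alpha,r}:=A_{\alpha}\cap A_r\) form a coset \(\ord(\alpha)\) of \(v(F_{\alpha}^{\times})\).
If \(Y,Y'\) are non-zero \(F_{\alpha}\)-rational vectors for a root in \(\alpha\) and its negative, their depths add up to \(v(\tr YY')\).
Hence \(\ord(-\alpha)=-\ord(\alpha)\).
For symmetric \(\alpha\) we can take \(Y'=\tau Y\), which gives
\begin{equation} \label{eq:ord}
\ord(\alpha)=\tfrac12 v(c_{\alpha})+v(F_{\alpha}^{\times}),
\qquad
c_{\alpha}:=\tr(Y\cdot\tau Y)\in F_{\pm\alpha}^{\times}.
\end{equation}
The bracket \([Y,\tau Y]\) is \(c_{\alpha}\) times the coroot.
So, by definition, the \emph{toral invariant} of \(\alpha\) \cite[\S 4.1]{Kal15} is \(1\) if \(c_{\alpha}\) is a norm from \(F_{\alpha}\), and \(-1\) otherwise.
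\end{description}

\section{Kaletha's correspondence for inner forms of \(\GL_n\)} \label{sec:review}
In this section we write out the constructions of \cite{Yu} and \cite{Kal19} for the group \(A^{\times}\).

\subsection{Regular pairs}
Let \(\xi\) be a character of \(E^{\times}\).
For \(\alpha\in\Sigma\), let \(\Nr_{\alpha},\Nr'_{\alpha}\colon F_{\alpha}^{\times}\to E^{\times}\) be the norms along \(\iota_{\alpha},\iota'_{\alpha}\), and let \(r_{\alpha}\geq0\) be the depth of
\[
\xi_{\alpha}\colon F_{\alpha}^{\times}\to\mathbb{C}^{\times};
\quad z\mapsto\xi(\Nr_{\alpha}(z)/\Nr'_{\alpha}(z)).
\]
We have \(r_{\alpha}=r_{-\alpha}\in v(F_{\alpha}^{\times})\).
Let \(r_0<\dots<r_{d-1}\) be the positive values of the \(r_{\alpha}\), and put \(r_{-1}=0\).
The twisted Levi sequence of \cite[\S 3.6]{Kal19} is \(G^i=(A^{E_i})^{\times}\), where the fields \(E\supset E_0\supsetneq\dots\supsetneq E_d=F\) are determined by
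\(\Sigma_{E_i}=\{\alpha\mid r_{\alpha}\leq r_{i-1}\}\).

We call \((E/F,\xi)\) a \emph{regular pair} if \(E/E_0\) is unramified and \(\xi|_{\calO_E^{\times}}\) has trivial stabilizer in \(\Gal(E/E_0)\).
This says that \((\bfS,\xi)\) is a tame elliptic regular pair \cite[Definition 3.7.5]{Kal19}, and the condition does not involve \(A\).
A Howe factorization \((\phi_i)_{i=-1}^d\) \cite[Proposition 3.6.7]{Kal19} gives
\[
\xi=\phi_{-1}\cdot\phi|_{E^{\times}},
\]
where \(\phi_{-1}\) is trivial on \(U_E^1\) and \(\phi=\prod_{i\geq0}\phi_i|_{G^0}\) is a character of \(G^0\).

\subsection{Regular supercuspidal representations} \label{sec:Yu}
For a regular pair, consider the order
\(\frakJ=\calO_E\oplus\bigoplus_{\alpha}A_{\alpha,r_{\alpha}/2}\)
and the groups
\begin{align*}
\bfJ&:=E^{\times}G^0_{x,0}G^1_{x,r_0/2}\cdots G^d_{x,r_{d-1}/2}=E^{\times}\frakJ^{\times},\\
J^1&:=G^0_{x,0+}G^1_{x,r_0/2}\cdots G^d_{x,r_{d-1}/2}=1+(\frakJ\cap A_{0+}),\\
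H^1&:=G^0_{x,0+}G^1_{x,r_0/2+}\cdots G^d_{x,r_{d-1}/2+}
=1+\frakp_E+\textstyle\sum_{\alpha}A_{\alpha,r_{\alpha}/2+}.
\end{align*}
The last two are normal pro-\(p\) subgroups of \(\bfJ\).
We have \(v(\Nrd\bfJ)=f\bbZ\).
The \(e\)-th power of an element of \(\bfJ\) lies in \(\varpi^{\bbZ}\frakJ^{\times}\), so every element of \(\bfJ\) has a Jordan decomposition in \(\bfJ\).

As a module under conjugation by \(E^{\times}\),
\[
V:=J^1/H^1=\bigoplus_{\alpha\in\Sigma}V_{\alpha},
\qquad
V_{\alpha}:=
\begin{cases}
A_{\alpha,r_{\alpha}/2}/A_{\alpha,r_{\alpha}/2+}&\text{if \(r_{\alpha}>0\),}\\
0&\text{if \(r_{\alpha}=0\).}
\end{cases}
\]
The space \(V_{\alpha}\) is a \(k_{\alpha}\)-line if \(r_{\alpha}>0\) and \(r_{\alpha}/2\in\ord(\alpha)\), and is zero otherwise.
Since \(r_{\alpha}\in v(F_{\alpha}^{\times})\), this condition is the same for \(\alpha\) and \(-\alpha\).

Put \(l=m(A^{E_0})\) and take a uniformizer \(\varpi_0\in C\) of \(E_0\).
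As \(E/E_0\) is unramified,
\[
\bfJ/J^1\simeq\lan\varpi_0\ran\times\GL_l(k)
\]
for a finite field \(k\) with \([k_E:k]=l\), and \(C\) maps isomorphically onto \(\lan\varpi_0\ran\times k_E^{\times}\).
Let \(\rho\) be the representation of \(\bfJ/J^1\) on which \(\varpi_0\) acts by \(\phi_{-1}(\varpi_0)\), and whose character on \(\GL_l(k)\) is \((-1)^{l-1}\) times the Deligne--Lusztig character of \((k_E^{\times},\phi_{-1})\).

From \(\phi_0,\dots,\phi_d\), Yu constructs a representation whose restriction to \(\bfJ\) we denote by \(\kappa\).
We need the following properties.
\begin{description}
\item[(Y1)] The group \(H^1\) acts in \(\kappa\) by a character \(\theta\) extending \(\xi|_{U_E^1}\).
The pairing \(\theta([y,y'])\) makes \(V\) a symplectic \(\bbF_p\)-space, and \(\eta:=\kappa|_{J^1}\) is the unique irreducible representation of \(J^1\) containing \(\theta\).
\item[(Y2)] The space of \(\kappa\) is that of the Heisenberg representation attached to \(V\).
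An element of \(J^1\) acts by a scalar multiple of the Heisenberg operator of its class in \(V\).
An element \(z\in\bfJ\cap G^0\) acts by \(\phi(z)W_V(z)\), where \(W_V\) is the Weil representation evaluated on the conjugation action.
\item[(Y3)] Every element of \(A^{\times}\) that intertwines \(\theta\) lies in \(J^1G^0J^1\).
\end{description}
The first two restate the construction (see \cite[\S 2]{Fin}), since the Heisenberg--Weil representation of an orthogonal sum restricts to the tensor product of those of the summands.
The third is \cite[Proposition 4.1, Theorem 9.4]{Yu}; see also the first half of the proof of \cite[Theorem 3.1]{Fin}.

The regular supercuspidal representation attached to the pair in \cite[\S 3.4, \S 3.7]{Kal19} is
\[
\pi_A(\xi):=\cInd_{\bfJ}^{A^{\times}}(\rho\otimes\kappa).
\]
There one first induces \(\rho\) to the stabilizer of \(x\) in \(G^0\), which gives the same result by induction in stages.
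The representation is irreducible and supercuspidal by \cite[Theorem 3.1]{Fin}, and its central character is \(\xi|_{F^{\times}}\).

\begin{rem} \label{rem:det}
Since \(|k|>2\), every character of \(\GL_l(k)\) factors through the determinant.
Hence every character of \(\bfJ/J^1\) is trivial on topologically unipotent elements, and every character of \(\bfJ/F^{\times}J^1\) has order prime to \(p\).
In particular, the cubic twists of the Weil representation of \(\mathrm{SL}_2(\bbF_3)\) all lead to the same \(\kappa\).
\end{rem}

\subsection{The character \(\epsilon_A\) and the \(L\)-packets} \label{sec:packets}
For symmetric \(\alpha\), put
\[
w_{\alpha}:=
\begin{cases}
\text{the toral invariant of \(\alpha\)}&\text{if \(\alpha\) is ramified,}\\
-1&\text{if \(\alpha\) is unramified and \(V_{\alpha}\neq0\),}\\
1&\text{if \(\alpha\) is unramified and \(V_{\alpha}=0\).}
\end{cases}
\]
Kaletha's character \(\epsilon^{\ram}\epsilon_{f,\ram}\) of \(E^{\times}\) \cite[\S 4.3, Definition 4.7.3, Lemma 4.7.4]{Kal19} is \(\epsilon_A:=\prod_{\alpha\in\Sigma/\pm}\epsilon_{\alpha}\), where
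\[
\epsilon_{\alpha}(z):=
\begin{cases}
\sgn_{k_{\alpha}^{\times}}(\bar\alpha(z))&\text{if \(\alpha\) is not symmetric and \(V_{\alpha}\neq0\),}\\
\sgn_{k_{\alpha}^{1}}(\bar\alpha(z))&\text{if \(\alpha\) is symmetric unramified and \(V_{\alpha}\neq0\),}\\
w_{\alpha}&\text{if \(\alpha\) is symmetric ramified and \(\bar\alpha(z)=-1\),}\\
1&\text{otherwise.}
\end{cases}
\]
It is trivial on \(F^{\times}U_E^1\), has order at most two, and depends on \(\xi\) only through \(\xi|_{U_E^1}\).
Its restriction to \(\calO_E^{\times}\) is therefore Galois-invariant, and \(\xi\mapsto\xi\epsilon_A\) is an involution on regular pairs.
We put
\[
\Pi_A=\Pi_A(\xi):=\pi_A(\xi\epsilon_A).
\]

In \cite[\S 5.3]{Kal19}, a regular supercuspidal \(L\)-parameter first determines a pair \((\bfS,\xi)\), independently of the inner form.
The packet on \(A^{\times}\) is then obtained by embedding \(\bfS\) in all admissible ways, twisting \(\xi\) by \(\epsilon_A\), and applying Section \ref{sec:Yu}.
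For the inner twist defined by \(A\), the admissible embeddings come from the algebra embeddings \(E\to A\), and these are all conjugate.
So the packet is \(\{\Pi_A(\xi)\}\), and the definition of \(\LJLC^{\Kal}\) reads
\begin{equation} \label{eq:Kal}
\LJLC^{\Kal}(\Pi_{M_n(F)}(\xi))=\Pi_A(\xi).
\end{equation}

\section{Main theorem} \label{sec:main}
By \cite{DKV} and \cite{Bad}, there is a bijection \(\LJLC^{\cl}\) from the essentially square-integrable irreducible representations of \(\GL_n(F)\) to those of \(A^{\times}\) such that
\begin{equation} \label{eq:JL}
(-1)^n\Theta_{\pi}(\gamma)=(-1)^{m(A)}\Theta_{\LJLC^{\cl}(\pi)}(\gamma')
\end{equation}
for corresponding elliptic regular elements \(\gamma,\gamma'\).
This relation characterizes \(\LJLC^{\cl}(\pi)\) among such representations, and the bijection preserves central characters.

\begin{thm}[\cite{Tok}] \label{thm:main}
Let \(p\) be odd.
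Every regular supercuspidal representation \(\pi\) of \(\GL_n(F)\) satisfies
\(\LJLC^{\cl}(\pi)=\LJLC^{\Kal}(\pi)\).
\end{thm}

For the induction we normalize the characters.
Given a regular pair, put
\[
w_A:=(-1)^{l-1}\prod_{\alpha\text{ symmetric}}w_{\alpha},
\qquad
R_A:=w_A\,\Theta_{\Pi_A}.
\]

\begin{thm} \label{thm:R}
Let \((E/F,\xi)\) be a regular pair of degree \(n\), and let \(A,A'\) be central simple \(F\)-algebras of degree \(n\).
Then
\[
(-1)^{m(A)}w_A=(-1)^{m(A')}w_{A'}
\quad\text{and}\quad
R_A(\gamma)=R_{A'}(\gamma')
\]
for all corresponding elliptic regular elements \(\gamma,\gamma'\).
\end{thm}

Multiplying the two equalities shows that \((-1)^{m(A)}\Theta_{\Pi_A}\) is independent of \(A\) on elliptic regular elements.
By \eqref{eq:Kal} and \eqref{eq:JL}, Theorem \ref{thm:R} therefore implies Theorem \ref{thm:main}.

\section{Preliminaries I: descent} \label{sec:prelim1}
Fix a regular pair \((E/F,\xi)\) and \(E\subset A\).
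From now on \(\phi_{-1},\phi,\rho,\kappa\) are those attached to \(\xi\epsilon_A\), so that \(\rho\otimes\kappa\) induces \(\Pi_A\).

\subsection{Centralizers}
Let \(t\in C\) and \(L=F[t]\), so that \(\Sigma_L=\{\alpha\mid\alpha(t)=1\}\).
For \(\alpha\in\Sigma_L\), the objects \(F_{\alpha}\), \(\tau\), \(r_{\alpha}\), \(A_{\alpha,r}\), \(c_{\alpha}\) and hence \(w_{\alpha}\) are the same for \((A^L,E/L)\) as for \((A,E/F)\).
The field \(E_0\) is replaced by \(LE_0\), so \((E/L,\xi)\) is again regular.
We mark by a subscript \(L\) the objects used to construct \(\Pi_{A^L}(\xi)\).

\begin{prop} \label{prop:cent}
The groups \(\bfJ_L\), \(J^1_L\), \(H^1_L\), \(V_L\), \(\bfJ_L/J^1_L\) are the fixed points of \(t\) in \(\bfJ\), \(J^1\), \(H^1\), \(V\), \(\bfJ/J^1\) respectively.
Moreover \(\theta_L=\theta|_{H^1_L}\).
\end{prop}
\begin{proof}
The first assertion is read off from the decompositions into root spaces.
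Indeed, \(t\) acts on \(A_{\alpha}\) by \(\alpha(t)\) and on its graded pieces by \(\bar\alpha(t)\), and both are \(1\) exactly when \(\alpha\in\Sigma_L\).

The character \(\chi=\theta_L^{-1}\theta|_{H^1_L}\) is invariant under \(C\) and trivial on \(U_E^1\) by (Y1).
The group \(C\) acts on the pro-\(p\) group \(H^1_L\) through a finite group of order prime to \(p\), with fixed points \(U_E^1\).
Fixed points lift under a coprime action, so \(U_E^1\) surjects onto \(H^1_L/\ker\chi\).
Hence \(\chi=1\).
\end{proof}

\subsection{The Weil representation}
Let \(U\) be a symplectic \(\bbF_p\)-space and suppose that \(g\in\mathrm{Sp}(U)\) fixes no non-zero vector.
By \cite[Theorem 1A and the remarks after it]{Tho},
\begin{equation} \label{eq:Weil}
\tr W_U(g)=\sgn_{\bbF_p^{\times}}\bigl((-1)^{\dim U/2}\det(g-1)\bigr).
\end{equation}
We apply this to \(V':=(t-1)V=\bigoplus_{\alpha(t)\neq1}V_{\alpha}\), the orthogonal complement of \(V_L\) in \(V\).
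The following computation is in substance that of \cite{Ger} and \cite{AS}, from which the signs \(\epsilon_{\alpha}\) for \(V_{\alpha}\neq0\) originate.

\begin{prop} \label{prop:Weil}
We have
\[
\tr W_{V'}(t)=\epsilon_A(t)\prod_{\substack{\alpha\text{ symmetric}\\ \alpha(t)\neq1}}w_{\alpha}.
\]
\end{prop}
\begin{proof}
We compare the contributions to the two sides of each \(\{\pm\alpha\}\) with \(a:=\bar\alpha(t)\neq1\), using \eqref{eq:Weil} on the left.
The other roots contribute to neither side.

Suppose that \(\alpha\) is symmetric ramified.
Its contribution on the right is \(w_{\alpha}^2=1\), and we claim that \(V_{\alpha}=0\).
As \(v(F_{\pm\alpha}^{\times})=2v(F_{\alpha}^{\times})\), we have \(\ord(\alpha)=v(F_{\alpha}^{\times})\) by \eqref{eq:ord}.
So \(V_{\alpha}\neq0\) would give \(0<r_{\alpha}\in v(F_{\pm\alpha}^{\times})\).
Since the residue fields agree, every unit of \(F_{\alpha}\) of depth \(r_{\alpha}\) would then be the product of an element of \(F_{\pm\alpha}^{\times}\) and a deeper unit.
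But \(\xi_{\alpha}\) is trivial on \(F_{\pm\alpha}^{\times}\), because \(\Nr'_{\alpha}=\Nr_{\alpha}\circ\tau\).
This contradicts the definition of \(r_{\alpha}\).

For the remaining roots, both contributions are \(1\) if \(V_{\alpha}=0\), so assume \(V_{\alpha}\neq0\).
Put \(b=-(a-1)(a^{-1}-1)\), and recall that a norm between finite fields pulls the quadratic character back to the quadratic character.

If \(\alpha\) is not symmetric, then \(V_{\alpha}\oplus V_{-\alpha}\) contributes \(\sgn_{k_{\alpha}^{\times}}(b)\).
This equals \(\epsilon_{\alpha}(t)\), since \(b=(a-1)^2/a\).

If \(\alpha\) is symmetric unramified, then \(V_{\alpha}\) contributes \(\sgn_{k_{\pm\alpha}^{\times}}(b)\).
Writing \(a=z/\tau z\) with \(z\in k_{\alpha}^{\times}\), we get \(b=(z-\tau z)^2/(z\cdot\tau z)\).
The numerator is a non-square in \(k_{\pm\alpha}\).
The denominator is a square in \(k_{\pm\alpha}\) if and only if \(z\) is a square in \(k_{\alpha}\), that is, if and only if \(a\) is a square in \(k_{\alpha}^1\).
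The contribution is thus \(-\epsilon_{\alpha}(t)=w_{\alpha}\epsilon_{\alpha}(t)\).
\end{proof}

\begin{prop} \label{prop:kappa}
If \(u\in\bfJ_L\) is topologically unipotent, then
\[
\tr\kappa(tu)=\phi(t)\cdot\tr W_{V'}(t)\cdot\tr\kappa_L(u).
\]
\end{prop}
\begin{proof}
The orthogonal decomposition \(V=V_L\oplus V'\) is stable under \(\bfJ_L\), and it expresses the space of \(\kappa\) as a tensor product.
By (Y2), an element \(z\in\bfJ_L\cap G^0\) acts by \(\phi(z)W_{V_L}(z)\otimes W_{V'}(z)\).
An element of \(J^1_L\) acts only on the first factor, and its conjugation action on \(V'\) is trivial.
These elements generate \(\bfJ_L\).
Hence
\[
\kappa|_{\bfJ_L}=\kappa'\otimes W_{V'}
\]
for a representation \(\kappa'\) of \(\bfJ_L\) in which \(t\) acts by the scalar \(\phi(t)\).

The restriction of \(\kappa'\) to \(J^1_L\) is irreducible by (Y2) and contains \(\theta_L\) by Proposition \ref{prop:cent}, so it is \(\eta_L\).
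Thus \(\kappa'\) is the twist of \(\kappa_L\) by a character of \(\bfJ_L/J^1_L\), and \(\tr\kappa'(u)=\tr\kappa_L(u)\) by Remark \ref{rem:det}.

Finally, \(u\) acts unipotently on \(V'\) and commutes with \(t\), so \(\det(tu-1)=\det(t-1)\neq0\) on \(V'\).
By \eqref{eq:Weil}, \(\tr W_{V'}(tu)=\tr W_{V'}(t)\).
\end{proof}

\subsection{The descent formula}
\begin{prop} \label{prop:descent}
Let \(\gamma\in A^{\times}\) be elliptic regular with a Jordan decomposition \(\gamma=su\).
Let \(C(s)\) be the set of \(t\in C\) having the same minimal polynomial over \(F\) as \(s\).
For \(t\in C(s)\), choose \(g_t\in A^{\times}\) with \(g_t^{-1}sg_t=t\) and put \(u_t=g_t^{-1}ug_t\).
Then \(u_t\) is elliptic regular in \(A^{F[t]}\), and
\[
R_A(\gamma)=\sum_{t\in C(s)}\xi(t)\,R_{A^{F[t]}}(u_t).
\]
\end{prop}
\begin{proof}
Throughout, \(L\) stands for \(F[t]\).
Both \(s\) and \(u\) lie in the field \(F[\gamma]\).
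By the Skolem--Noether theorem, \(C(s)\) is the set of conjugates of \(s\) in \(C\).
The element \(u_t\) is elliptic regular because \(L[u_t]=g_t^{-1}F[\gamma]g_t\).

Put \(\lambda=w_A\tr(\rho\otimes\kappa)\) and \(\lambda_L=w_{A^L}\tr(\rho_L\otimes\kappa_L)\), both extended by zero.
We claim that, for any \(y\in A^{\times}\) with a Jordan decomposition \(y=s'u'\),
\begin{equation} \label{eq:lambda}
\lambda(y)=\sum_{t\in C}\ \sum_{\substack{h\in\bfJ/\bfJ_L\\ h^{-1}s'h=t}}\xi(t)\,\lambda_L(h^{-1}u'h).
\end{equation}
Each inner sum has at most one term.
Both sides vanish unless \(y\in\bfJ\), which we now assume.

First we check that \(s'\) is \(\bfJ\)-conjugate to \(t\in C\) as soon as their images in \(\bfJ/J^1\) are conjugate.
We may assume \(s'\in tJ^1\).
Then \(s'\) and \(t\) generate two complements of order prime to \(p\) to the subgroup \(J^1\) of \(\lan t,\varpi\ran J^1/\varpi^{\bbZ}\).
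By the Schur--Zassenhaus theorem, a \(J^1\)-conjugate of \(s'\) lies in \(\lan t,\varpi\ran\cap tJ^1=\{t\}\).

The formula \cite[Theorem 4.2]{DL} expresses \((-1)^{l-1}\tr\rho(y)\) as a sum over the \(t\in C\) conjugate to \(s'\) in \(\bfJ/J^1\).
The term for \(t\) is \(\phi_{-1}(t)\) times the Green function of \(k_E^{\times}\) in the centralizer of \(t\), evaluated at the matching conjugate of \(u'\).
By Proposition \ref{prop:cent}, this Green function is the restriction of \((-1)^{l_L-1}\tr\rho_L\) to unipotent elements.
Hence
\[
\tr\rho(y)=\sum_{(t,h)}(-1)^{l-l_L}\phi_{-1}(t)\tr\rho_L(h^{-1}u'h),
\]
with \((t,h)\) as in \eqref{eq:lambda}.
Multiply each term by \(\tr\kappa(y)=\tr\kappa(t\cdot h^{-1}u'h)\), and apply Propositions \ref{prop:kappa} and \ref{prop:Weil}.
Since
\[
\phi_{-1}(t)\phi(t)\epsilon_A(t)=\xi(t)
\quad\text{and}\quad
w_A\cdot(-1)^{l-l_L}\prod_{\substack{\alpha\text{ symmetric}\\ \alpha(t)\neq1}}w_{\alpha}=w_{A^L},
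\]
we obtain \eqref{eq:lambda}.

Now \eqref{eq:Frob} and \eqref{eq:lambda} give
\[
R_A(\gamma)=\sum_{g\in A^{\times}/\bfJ}\lambda(g^{-1}\gamma g)
=\sum_{t\in C(s)}\xi(t)\sum_{\substack{g\in A^{\times}/\bfJ_L\\ g^{-1}sg=t}}\lambda_L(g^{-1}ug).
\]
In the last sum \(g\) runs over \(g_t(A^L)^{\times}/\bfJ_L\).
By \eqref{eq:Frob} for \(A^L\), that sum is \(R_{A^L}(u_t)\).
\end{proof}

\section{Preliminaries II: division algebras} \label{sec:prelim2}
Let \(D\) be a central division algebra of degree \(n\) over \(F\).

\subsection{An inner product estimate}
Here the objects of Section \ref{sec:Yu} are taken for \(A=D\), whose filtration is the one given by \(v\).
Put \(X=F^{\times}U_D^1\), an open normal subgroup of finite index in \(D^{\times}\).
For irreducible smooth representations \(\pi_1,\pi_2\) of \(D^{\times}\) with the same central character, and for a union \(\Omega\) of cosets of \(X\), put
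\[
\lan\pi_1,\pi_2\ran_{\Omega}:=\int_{\Omega/F^{\times}}\tr\pi_1(g)\tr\pi_2(g^{-1})\,dg,
\]
where \(D^{\times}/F^{\times}\) has volume one.
Then \(\lan\pi_1,\pi_2\ran_{D^{\times}}\) is \(1\) if \(\pi_1\simeq\pi_2\) and \(0\) otherwise, and
\begin{equation} \label{eq:X}
\lan\pi_1,\pi_2\ran_X=\frac{\dim\Hom_X(\pi_1,\pi_2)}{[D^{\times}:X]}.
\end{equation}

\begin{prop} \label{prop:mass}
We have \(\lan\Pi_D,\Pi_D\ran_X\leq 1/n\).
\end{prop}
\begin{proof}
As \(D_0:=D^{E_0}\) is a division algebra, \(l=1\).
So \(\bfJ=E^{\times}J^1\) and \(\bfJ\cap X=F^{\times}J^1\), and \(\Lambda:=\rho\otimes\kappa\) restricts to \(\eta\) on \(J^1\).
The restriction \(\Pi_D|_X\) is a sum of \([D^{\times}:\bfJ X]\) conjugates of \(\Ind_{F^{\times}J^1}^X\Lambda\).
By \eqref{eq:X} and Frobenius reciprocity,
\[
\lan\Pi_D,\Pi_D\ran_X=\frac{\dim\Hom_{J^1}(\eta,\Pi_D)}{[\bfJ X:X]}.
\]
Since \(q\geq3\), the denominator is
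\[
[E^{\times}:F^{\times}U_E^1]=e(1+q+\dots+q^{f-1})\geq e\bigl(1+3+\dots+(2f-1)\bigr)=nf.
\]

It remains to show that the numerator is at most \(f\).
By Mackey's formula,
\[
\Hom_{J^1}(\eta,\Pi_D)=\bigoplus_{g\in J^1\backslash D^{\times}/\bfJ}\Hom_{J^1\cap g\bfJ g^{-1}}(\eta,{}^g\Lambda).
\]
If the summand for \(g\) is non-zero, then \(g\) intertwines \(\theta\), and by (Y3) we may take \(g\in G^0=D_0^{\times}\).
Such an element preserves \(v\) and each \(D^{E_i}\), so it normalizes \(J^1\).
The summand is then \(\Hom_{J^1}(\eta,{}^g\eta)\), of dimension at most one.
As \(E/E_0\) is unramified, the number of these summands is at most
\([D_0^{\times}:E^{\times}\calO_{D_0}^{\times}]=[E:E_0]\leq f\).
\end{proof}

\begin{prop} \label{prop:rigid}
Let \(n\geq2\), and let \(\sigma\) be an irreducible smooth representation of \(D^{\times}\) with the same central character as \(\Pi_D\).
Suppose that \(\tr\sigma=\delta\tr\Pi_D\) on \(D^{\times}-X\) for a constant \(\delta\in\{\pm1\}\).
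If \(n=2\), suppose also that \(\delta=1\).
Then \(\delta=1\) and \(\sigma\simeq\Pi_D\).
\end{prop}
\begin{proof}
Put \(a=\lan\Pi_D,\Pi_D\ran_X\) and \(b=\lan\Pi_D,\sigma\ran_X\).
By hypothesis,
\[
\lan\sigma,\sigma\ran_{D^{\times}-X}=\lan\Pi_D,\Pi_D\ran_{D^{\times}-X}=1-a,
\]
so \(\lan\sigma,\sigma\ran_X=a\).
Hence \(0\leq b\leq a\), by \eqref{eq:X} and the Cauchy--Schwarz inequality.
Moreover,
\[
0\leq\lan\Pi_D,\sigma\ran_{D^{\times}}=b+\delta(1-a).
\]
If \(\delta=-1\), this gives \(a\geq1/2\), so \(n=2\) by Proposition \ref{prop:mass}, contrary to the hypothesis.
Thus \(\delta=1\) and \(\lan\Pi_D,\sigma\ran_{D^{\times}}\geq1-1/n>0\).
\end{proof}

\subsection{Quaternion algebras}
\begin{prop} \label{prop:quat}
If \(n=2\), then \(w_{M_2(F)}=-w_D\).
\end{prop}
\begin{proof}
The set \(\Sigma\) has one element \(\alpha\), which is symmetric with \(F_{\alpha}=E\) and \(F_{\pm\alpha}=F\).
Let \(A\) be either algebra, and put \(j=Y+\tau Y\) with \(Y\) as in \eqref{eq:ord}.
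Then \(A=E\oplus Ej\), with \(jz=\tau(z)j\) for \(z\in E\) and \(j^2=c_{\alpha}\).
So \(A\) is split if and only if \(c_{\alpha}\) is a norm from \(E\).

If \(E/F\) is ramified, then \(E_0=E\) and \(l=1\).
Hence \(w_A\) is the toral invariant, which is \(1\) exactly when \(A\) is split.

If \(E/F\) is unramified and \(r_{\alpha}>0\), then again \(l=1\).
By \eqref{eq:ord}, \(w_A=-1\) if and only if \(r_{\alpha}\equiv v(c_{\alpha})\pmod 2\), and \(v(c_{\alpha})\) is even exactly when \(A\) is split.

If \(E/F\) is unramified and \(r_{\alpha}=0\), then \(V_{\alpha}=0\) and \(E_0=F\), so \(w_A=(-1)^{m(A)-1}\).
\end{proof}

\section{Proof of the main theorem} \label{sec:proof}
We prove Theorem \ref{thm:R} by induction on \(n\), for all base fields at once.
For \(n=1\) there is only one algebra.
Let \(n\geq2\) and fix a central division algebra \(D\) of degree \(n\).
It suffices to compare every \(A\) with \(A'=D\).

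Let \(\gamma\in A^{\times}\) and \(\gamma'\in D^{\times}\) be corresponding elliptic regular elements.
We first show that
\begin{equation} \label{eq:off}
R_A(\gamma)=R_D(\gamma')\qquad\text{if \(\gamma'\notin X\).}
\end{equation}
If \(v(\Nrd\gamma)\notin f\bbZ\), both sides vanish by \eqref{eq:Frob}.
Otherwise \(v(\gamma^e)\in\bbZ\) in the field \(F[\gamma]\), so \(\gamma\) has a Jordan decomposition \(su\).
The isomorphism \(F[\gamma]\simeq F[\gamma']\) carries it to the Jordan decomposition \(s'u'\) of \(\gamma'\).
Since \(u'\in U_D^1\) and \(\gamma'\notin X\), we have \(s'\notin F\).

Apply Proposition \ref{prop:descent} to \(\gamma\) and to \(\gamma'\).
Both sums run over the same set \(C(s)=C(s')\).
For \(t\) in this set, \(u_t\) and \(u'_t\) have the same minimal polynomial over \(F[t]\), namely that of \(u\) over \(F[s]\), transported by \(s\mapsto t\).
As \([E:F[t]]<n\), the induction hypothesis for the regular pair \((E/F[t],\xi)\) gives
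\[
R_{A^{F[t]}}(u_t)=R_{D^{F[t]}}(u'_t).
\]
This proves \eqref{eq:off}.

Now transfer \(\Pi_A\) to \(\GL_n(F)\) and then to \(D^{\times}\) by the classical correspondence.
By \eqref{eq:JL}, we obtain an irreducible representation \(\sigma\) of \(D^{\times}\), with central character \(\xi|_{F^{\times}}\), such that
\begin{equation} \label{eq:sigma}
\tr\sigma(\gamma')=(-1)^{m(A)-1}\Theta_{\Pi_A}(\gamma)
\end{equation}
for all corresponding \(\gamma,\gamma'\).
Put \(\delta=(-1)^{m(A)-1}w_Aw_D\).
By \eqref{eq:off}, we have \(\tr\sigma=\delta\tr\Pi_D\) on the elliptic regular elements of \(D^{\times}-X\).
These are dense in \(D^{\times}-X\) and both traces are locally constant, so the equality holds on all of \(D^{\times}-X\).
If \(n=2\), then \(\delta=1\): this is trivial for \(A=D\), and is Proposition \ref{prop:quat} for \(A=M_2(F)\).

Proposition \ref{prop:rigid} now gives \(\delta=1\) and \(\sigma\simeq\Pi_D\).
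As \(m(D)=1\), the equality \(\delta=1\) is the first assertion of Theorem \ref{thm:R}.
Multiplying \eqref{eq:sigma} by \(w_D\), we get \(R_D(\gamma')=R_A(\gamma)\) for all corresponding elements, which is the second.
This proves Theorem \ref{thm:R}, and hence Theorem \ref{thm:main}. \qed

\end{document}
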